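\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\head}[1]{\vskip 2mm\noindent{\bf #1}\ }
\newcommand{\pf}{\vskip 2mm\noindent{\em Proof:}\ }
\newcommand{\done}{\hfill$\Box$\vskip 2mm}

\title{\bf On the autonomisation of differential equations: Sundman transformations and the Painlev\'e property for Painlev\'e equations I-VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em MSC2020 classification scheme numbers:} 34M55, 34M15, 33E17, 32S65

\begin{abstract}
A Painlev\'e equation in $y(z)$ can be made autonomous by a Sundman change of time $dz=g\,dx$, where $g$ may depend on $z$, $y$, $y_z$ and auxiliary variables. We ask when the resulting system has a single-valued general solution. For algebraic systems of order three we give the complete answer for all six equations. The function $g$ must depend on $z$ alone. If it is rational, then it is a polynomial of degree at most two for $P_I$, $P_{II}$ and $P_{IV}$, and a multiple of $z$ for $P_{III}$ and $P_V$. For $P_{VI}$ we prove that, whatever the parameters, no algebraic system of order three or four has a single-valued general solution, whereas a polynomial system of order five does. The least order in which the Painlev\'e property survives autonomisation is therefore three for $P_I$-$P_V$ and five for $P_{VI}$.
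\end{abstract}

\section{Introduction}

The purpose of this paper is to decide when a Painlev\'e equation can be made autonomous without losing the Painlev\'e property. We treat all six equations $P_I$-$P_{VI}$. A second purpose is to find, for each of them, the least order of an autonomous system for which this is possible.

Changes of time of the form $dz=g\,dx$ go back to Sundman \cite{Sund13}. Euler, Euler, Str\"omberg and \AA str\"om \cite{E07} applied them to a third order autonomous form of $P_I$. Gordoa, Iosif and Pickering \cite{GIP26} then associated to $y_{zz}=F(z,y,y_z)$ the autonomous systems
\begin{equation}\label{intro}
z_x=g,\qquad y_x=g\,w,\qquad w_x=g\,F(z,y,w),
\end{equation}
with $g(z,y,w)$ arbitrary, and studied such systems and their Sundman transformations for $P_I$-$P_{IV}$. They left $P_V$ and $P_{VI}$ aside. They also observed that the Painlev\'e property is in general lost, and proposed its preservation under autonomisation as a topic for further study.

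Some choices that preserve it are classical. These are $g=1$ for $P_I$, $P_{II}$ and $P_{IV}$, and $g=z$ for $P_{III}$ and $P_V$. For $P_{VI}$ one may use the modular function as a change of variable \cite{Man98}, which leads to systems coupled to the Darboux-Halphen equations \cite{Tod94,BK98}. Obstructions are known in dimension two, where Guillot and Rebelo \cite{GR12} and Guillot \cite{Gui19} classified the meromorphic vector fields with single-valued solutions. Their results restrict $z(x)$ when it obeys a closed system of order at most two. They do not cover a time that is coupled to the Painlev\'e transcendent, as it is in (\ref{intro}).

Here we allow an arbitrary algebraic coupling. We show that a third order system (\ref{intro}) can have a single-valued general solution only if $g$ is independent of $y$ and $w$. This remains true for coefficients that are merely meromorphic in $z$, and in the algebraic case we list all the admissible $g$. We then show that for $P_{VI}$ a fourth variable does not help, however it is coupled to the other three. Since five variables are enough, this determines the least order.

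In Section 2 we express single-valuedness as a condition on paths and reduce order four to order three. The affine structures used there come from \cite{GR12}. In Section 3 we collect the properties of the Painlev\'e equations that we need. Section 4 contains the main step, Theorem 4.1, and the classification in order three (Theorems 4.4--4.6). In Section 5 we prove that the least order for $P_{VI}$ is five (Theorems 5.1 and 5.2). Section 6 contains our conclusions and some open problems.

\section{On single-valued autonomisations}

Throughout this section $y_{zz}=F(z,y,y_z)$ is any equation with $F$ rational.

\subsection{From autonomous systems to null paths}

\head{Definition 2.1} An {\em autonomisation of order $n$} is a holomorphic system $v_x=X(v)$ on an $n$-dimensional complex manifold $Y$, together with three functionally independent holomorphic functions $z,y,w$ on $Y$ that satisfy (\ref{intro}) for some function $g$ on $Y$. We require that neither $g$ nor the denominator of $F$ vanish on $Y$. The autonomisation is {\em algebraic} if $Y$ is an irreducible smooth algebraic variety and $X,z,y,w$ are rational.

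\vskip 2mm
Thus $n\geq3$. A rational system is brought to this form by deleting a proper subvariety.

\head{Definition 2.2} An autonomisation is {\em uniform} if, for a dense set of initial points, $z$, $y$ and $w$ return to their initial values whenever the solution is continued in $Y$ along a closed path in the $x$-plane.

\vskip 2mm
By the Painlev\'e property of an autonomous system we mean that its general solution is single-valued. This implies uniformity. Definition 2.2 permits essential singularities and natural boundaries, and asks nothing of the auxiliary variables.

Put $D=X/g$, so that
\begin{equation}\label{D}
Dz=1,\qquad Dy=w,\qquad Dw=F(z,y,w).
\end{equation}
On an integral curve we have $x_z=1/g$, and hence
\begin{equation}\label{k}
x_{zz}=k\,x_z,
\end{equation}
where $k=-Dg/g$. We shall also need equations (\ref{k}) that do not come from any $g$. By a {\em pair} $(Y,k)$ we mean a complex manifold $Y$, carrying a holomorphic vector field $D$ and independent holomorphic functions $z,y,w$ that satisfy (\ref{D}), together with a holomorphic function $k$. Algebraic pairs are defined as in Definition 2.1.

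On an integral curve of $D$, equation (\ref{k}) determines a nonconstant function $x$ up to $x\mapsto ax+b$. A path in the curve is {\em null} if $x$, continued along it, has the same value at both ends. A null path is {\em bad} if $(z,y,w)$ has different values at its ends. The pair is {\em uniform} if it has no bad path. This is a version of Rebelo's path criterion \cite{Reb96}, and the next lemma adapts \cite[Corollary 12]{GR12}.

\head{Lemma 2.3} The initial points of bad paths form an open set. If $Z\subset Y$ is a nowhere dense analytic subset and $(Y\setminus Z,k)$ is uniform, then so is $(Y,k)$.

\pf Suppose that a bad path starts at $q$. For $q'$ near $q$ we follow the integral curve through $q'$ over nearly the same path in the $z$-plane. The increment of $x$ depends holomorphically on $q'$ and on the final value of $z$, and $x_z\neq0$. The implicit function theorem therefore gives a null path from $q'$ to a point $E(q')$ that depends holomorphically on $q'$. This path is still bad, which proves the first statement.

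Reversing the paths gives a local inverse of $E$. We may therefore choose $q'$ so that neither $q'$ nor $E(q')$ lies in $Z$. The integral curve through $q'$ then meets $Z$ in a discrete set. A small deformation of the path within this curve gives a bad path in $Y\setminus Z$.
\done

In particular, an autonomisation is uniform if and only if its pair is uniform. Moreover, we may add or delete nowhere dense analytic subsets at will.

\subsection{The time on a single integral curve}

The following lemma is essentially the classification of uniformisable affine structures on curves \cite[Proposition 7]{GR12}. We prove it in the form that we use.

\head{Lemma 2.4} Let $z$ and $k$ be meromorphic functions on a connected Riemann surface $R$. Let $R^0$ be the complement of a closed discrete set, such that on $R^0$ both functions are finite, $dz\neq0$, and $(z,k)$ separates points. Suppose that $z$ has equal values at the ends of every null path in $R^0$. Let $\Gamma$ be the affine monodromy group of a nonconstant solution $x$ of (\ref{k}) on $R^0$. Then the following hold.
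\begin{enumerate}
\item[(i)] $\Gamma$ is discrete. Either it consists of Euclidean motions, and we put $U=\C$, or it is an infinite group with a fixed point $x_*$, and we put $U=\C\setminus\{x_*\}$. The quotient $U/\Gamma$ is the complement of a finite set in a compact surface $\bar R$ of genus at most one.
\item[(ii)] If ${\rm pr}:U\to\bar R$ is the quotient map, then ${\rm pr}\circ x$ extends to an injective holomorphic map $j:R\to\bar R$.
\item[(iii)] The function $k$ has at most four poles at points where $z$ is finite and $dz\neq0$.
\end{enumerate}

\pf We regard $x$ as a local biholomorphism from the universal cover of $R^0$ onto a domain $\Omega\subset\C$. Suppose that $x$ has the same value at two points. Nearby points with equal values of $x$ are joined by null paths, so the two corresponding germs $z(x)$ coincide. Since $k=-z_{xx}/z_x^2$, the two points lie over the same point of $R^0$. The covering map thus factors through a locally injective $\Gamma$-invariant map $\Omega\to R^0$. It follows that $\Gamma$ is discrete, that it acts freely on $\Omega$, and that $R^0\cong\Omega/\Gamma$.

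Suppose that some element of $\Gamma$ has a multiplier of modulus different from one. Then $\Gamma$ contains no nontrivial translation, since the conjugates of a translation by powers of this element would accumulate at the identity. Hence $\Gamma$ is abelian and has a fixed point $x_*\notin\Omega$, and $U/\Gamma$ is a torus over which ${\rm pr}$ is unramified. Otherwise $\Gamma$ is a discrete group of Euclidean motions. It is then finite cyclic, infinite cyclic, infinite dihedral, a lattice, or of signature $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ \cite{Ford}. This proves (i). In every case at most four points of $\bar R$ are omitted values or branch values of ${\rm pr}$.

We now have an injection $j:R^0\to\bar R$. The image of a small punctured neighbourhood of a point of $R\setminus R^0$ omits an open set, so the singularity of $j$ at that point is removable. The extended map is open and is injective on $R^0$, and so it is injective. This proves (ii).

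Finally, take a point of $R$ at which $z$ is a local coordinate and whose image is not one of the exceptional points of $\bar R$. Near it, ${\rm pr}^{-1}\circ j$ has an injective holomorphic branch, which solves (\ref{k}). Thus $k$ is finite there, and (iii) follows.
\done

\subsection{From order four to order three}

\head{Theorem 2.5} If an equation has a uniform algebraic autonomisation of order four, then it has a uniform algebraic pair of dimension three.

\pf Let $K'$ be the algebraic closure of $\C(z,y,w)$ in $\C(Y)$. Then $\C(Y)$ is the function field of a smooth projective curve over $K'$. After deleting proper subvarieties we may therefore assume the following. There is a smooth variety $V$ with function field $K'$, on which $z,y,w$ are local coordinates and $F$ is regular. There is a smooth projective morphism $\rho:\bar Y\to V$ whose fibres are curves. Finally, $Y=\bar Y\setminus Z$, where $Z$ meets each fibre in a finite set. Equations (\ref{D}) define a vector field on $V$, which we also call $D$.

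\vskip 2mm\noindent{\em Case 1: $g\notin K'$.} Then $g$ has a pole along a prime divisor $\Sigma\subset\bar Y$ that dominates $V$. Let $\zeta$ be a rational function with a simple zero along $\Sigma$. Near a general point of $\Sigma$ the functions $z,y,w,\zeta$ are coordinates, and
\begin{equation}
g=\zeta^{-m}h,\qquad D=\partial_z+w\partial_y+F\partial_w+A\partial_\zeta,
\end{equation}
where $m\geq1$ and $h$ is holomorphic and nonzero.

Suppose that $A$ does not vanish on $\Sigma$. Then $A$ is $\zeta^{1-l}$ times a nonzero holomorphic function, for some $l\geq1$. The field $D/A$ is holomorphic and transverse to $\Sigma$. On its integral curve through our point, $dz/d\zeta=1/A$ vanishes to order $l-1$ and $dx/d\zeta=1/(Ag)$ vanishes to order $l+m-1$. Hence
\begin{equation}
z-z_0\sim c\,(x-x_0)^{l/(l+m)},\qquad c\neq0.
\end{equation}
A small circuit about $x_0$ gives a bad path in $Y$, which is impossible.

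Thus $A$ vanishes on $\Sigma$. It follows that $D$ is regular at the general point of $\Sigma$ and tangent to $\Sigma$, and that
\begin{equation}
k=m\,\frac{A}{\zeta}-\frac{Dh}{h}
\end{equation}
is regular there too. By Lemma 2.3 the pair remains uniform on the whole Zariski open subset of $\bar Y$ where $D$ and $k$ are regular. Its restriction to a Zariski open part of $\Sigma$ is the required pair.

\vskip 2mm\noindent{\em Case 2: $g\in K'$.} Then $k\in K'$, and we may assume that $k$ is regular on $V$. We show that $(V,k)$ is uniform. The argument is that of Painlev\'e's theorem on first order equations.

The foliation defined by $D$ on $\bar Y$ has a singular set of dimension at most two. After shrinking $V$ we may assume that this set is empty. The map $\rho$ sends leaves into integral curves of $D$ in $V$. If $z$ were constant on a leaf, that leaf would lie in a fibre. This is impossible, because $Dz=1$ outside a finite subset of the fibre.

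Let $q\in\bar Y$. In the leaf through $q$ there is a small disc about $q$ on whose boundary $|z-z(q)|$ is bounded below by a positive number. The same bound, slightly reduced, holds on the neighbouring discs of a flow box. On each of these discs $z$ is therefore a finite branched covering over a fixed neighbourhood of $z(q)$. Hence there is an $\eta>0$ such that, for all $q'$ near $q$, every polygonal path of length less than $\eta$ starting at $z(q')$ lifts to the leaf through $q'$, starting at $q'$.

Now suppose that $\ell$ is a bad path in $V$. We may take it to be polygonal in $z$. Since $\rho^{-1}(\ell)$ is compact, a single $\eta$ serves for all its points. So $\ell$ lifts to a path in a leaf, starting at any prescribed point of $Y$ over its initial point. This leaf meets $Z$ in a discrete set. We move the final point of the lift slightly, so that it lies off $Z$, and move the initial point so that the path remains null. We then deform the path within the leaf to avoid $Z$. The result is a bad path in $Y$, a contradiction.
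\done

\section{The Painlev\'e equations}

We take the six equations in the form $y_{zz}=F(z,y,w)$, $w=y_z$, where
\begin{align}
F_I&=6y^2+z,\qquad F_{II}=2y^3+zy+\alpha,\\
F_{III}&=\frac{w^2}{y}-\frac wz+\frac{\alpha y^2+\beta}{z}+\gamma y^3+\frac\delta y,\\
F_{IV}&=\frac{w^2}{2y}+\frac32y^3+4zy^2+2(z^2-\alpha)y+\frac\beta y,\\
F_V&=\Big(\frac1{2y}+\frac1{y-1}\Big)w^2-\frac wz+\frac{(y-1)^2}{z^2}\Big(\alpha y+\frac\beta y\Big)+\frac{\gamma y}{z}+\frac{\delta y(y+1)}{y-1},\\
F_{VI}&=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-z}\Big)w^2-\Big(\frac1z+\frac1{z-1}+\frac1{y-z}\Big)w\nonumber\\
&\quad+\frac{y(y-1)(y-z)}{z^2(z-1)^2}\Big(\alpha+\frac{\beta z}{y^2}+\frac{\gamma(z-1)}{(y-1)^2}+\frac{\delta z(z-1)}{(y-z)^2}\Big).
\end{align}
As is customary, we exclude the cases solvable by quadratures. These are $P_{III}$ with $\alpha=\gamma=0$ or $\beta=\delta=0$, and $P_V$ with $\gamma=\delta=0$. The parameters are otherwise arbitrary. We put $B=\emptyset$ for $P_I$, $P_{II}$ and $P_{IV}$, $B=\{0,\infty\}$ for $P_{III}$ and $P_V$, and $B=\{0,1,\infty\}$ for $P_{VI}$.

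\subsection{Known properties}

We use the following two known results.
\begin{enumerate}
\item[(P1)] Every local solution can be continued meromorphically along every path in $\C\setminus B$ \cite{GLS02,Shi03}.
\item[(P2)] Let $\M\subset\mathcal L$ be differential fields containing $\C(z)$, and let $y$ be a solution such that $y$ and $y_z$ are algebraically independent over $\M$. Then $\mathcal L(y,y_z)$ has transcendence degree $0$ or $2$ over $\mathcal L$.
\end{enumerate}
Property (P2) is the irreducibility of the general solution \cite{Nis88,UW97,UW98,Wat95,Wat98,OKSO06}. It follows from the fact that each equation has Morley rank one for all parameter values, as is shown from these works in \cite{FN}. The equation $P_V$ with $\delta=0$, $\gamma\neq0$ is algebraically equivalent to $P_{III}$ with $\gamma\delta\neq0$ \cite{GLS02}, and inherits (P2) from it.

From now on $\M$ is the field of meromorphic functions on a disc $\Delta_0\subset\C\setminus B$, and $\K=\M(y,w)$, with $y$ and $w$ indeterminates. The derivation $D$ of (\ref{D}) extends uniquely to the algebraic closure of $\K$.

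\head{Corollary 3.1} If $f$ is algebraic over $\K$ but not over $\M$, then $f$ and $Df$ are algebraically independent over $\M$. The same holds with $\C(z)$ in place of $\M$.

\pf Otherwise $\mathcal L=\M(f,Df)$ is a differential field of transcendence degree one over $\M$. Then $\mathcal L(y,w)$ has transcendence degree one over $\mathcal L$, contrary to (P2).
\done

\subsection{Solutions with large initial data}

We use a scaling limit, as in Painlev\'e's $\alpha$-method. Let $a$ be the weight given in the table below. For each nonzero $b\in\K$ there are an integer $\nu(b)$ and a nonzero $b^*\in\M(u,u_s)$ such that
\begin{equation}
b(z,\epsilon^{-a}u,\epsilon^{-a-1}u_s)=\epsilon^{\nu(b)}\big(b^*(z,u,u_s)+O(\epsilon)\big).
\end{equation}

\head{Lemma 3.2} Given finitely many nonzero elements $b\in\K$, there are a point $z_0\in\Delta_0$, solutions $y_\epsilon$ defined for small $\epsilon>0$, and a transcendental function $u(s)$, with the following property. Along $y_\epsilon$, with $z=z_0+\epsilon s$,
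\begin{equation}\label{lim}
\epsilon^ay_\epsilon\to u(s),\qquad \epsilon^{-\nu(b)}b\to b^*(z_0,u(s),u_s(s))
\end{equation}
uniformly near $s=0$ as $\epsilon\to0$, and the limits on the right of the second formula are holomorphic and nonzero. The point $z_0$ may be chosen outside any given discrete set.

\pf The substitution $z=z_0+\epsilon s$, $y=\epsilon^{-a}u$ gives an equation that tends, as $\epsilon\to0$, to $u_{ss}=F^*(z_0,u,u_s)$. These limits and their first integrals are as follows.
\[
\begin{array}{l|c|l|l}
 & a & F^* & u_s^2\\ \hline
P_I & 2 & 6u^2 & 4u^3+c\\
P_{II} & 1 & 2u^3 & u^4+c\\
P_{III} & 0 & u_s^2/u & cu^2\\
P_{IV} & 1 & u_s^2/(2u)+\frac32u^3 & u^4+cu\\
P_V & 0 & \big(\frac1{2u}+\frac1{u-1}\big)u_s^2 & cu(u-1)^2\\
P_{VI} & 0 & \frac12\big(\frac1u+\frac1{u-1}+\frac1{u-z_0}\big)u_s^2 & cu(u-1)(u-z_0)
\end{array}
\]
For $c\neq0$ the nonconstant solutions are elliptic functions or rational functions of an exponential, and so are transcendental. Choose $z_0$ so that all the coefficients involved are holomorphic there. Choose it, and the values $u(0)$ and $u_s(0)$, so that $c\,u_s(0)\neq0$ and so that the leading parts of the numerators and denominators of $F$ and of the given $b$ do not vanish. Let $y_\epsilon$ have the corresponding initial values at $z_0$. Then (\ref{lim}) follows from continuous dependence on $\epsilon$.
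\done

\subsection{Branching at the fixed singular points}

\head{Lemma 3.3} For each $c\in B$ and each $m\geq1$, there is a solution that does not return to itself after $m$ circuits about $c$.

\pf It is enough to treat $c=0$. For $P_{III}$ and $P_V$ a circuit about $\infty$ is inverse to one about $0$. For $P_{VI}$ the maps $(z,y)\mapsto(1-z,1-y)$ and $(z,y)\mapsto(1/z,1/y)$ only change the parameters.

Put $z=\epsilon e^t$ and let $\epsilon\to0$. The three equations tend to autonomous equations, whose first integrals are
\begin{align}
P_{III}:\quad & y_t^2=Cy^2,\\
P_V:\quad & y_t^2=(y-1)^2(2\alpha y^2+Cy-2\beta),\\
P_{VI}:\quad & y_t^2=y^2\big((y-1)(2\alpha y+C)+2\gamma\big).
\end{align}
Let $\xi=y-1$ for $P_V$, and $\xi=y$ otherwise. We can choose $C$ so that $\xi_t=\sigma\xi+O(\xi^2)$ with $\sigma$ real and irrational. For small $\xi(0)\neq0$ the solution stays small and nonzero on the segment from $0$ to $2\pi im$, and
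\begin{equation}
\xi(2\pi im)=e^{2\pi im\sigma}\xi(0)+O(\xi(0)^2)\neq\xi(0).
\end{equation}
The second order equation is regular along this arc, so the inequality persists for small $\epsilon\neq0$.
\done

\section{The Painlev\'e equations and Sundman transformations}

Consider a polynomial with nonzero discriminant,
\begin{equation}
Q(T)=T^d+f_1T^{d-1}+\cdots+f_d,\qquad f_i\in\K.
\end{equation}
Let $h\in\M[y,w]$ be the product of the denominators of $F$ and of the $f_i$ with the numerator of the discriminant. Away from $h=0$ and from the poles of the coefficients, the equation $Q=0$ defines an unramified covering $Y_Q$ of an open subset of $\Delta_0\times\C^2$. We obtain a pair $(Y_Q,k)$ by lifting $D$ and taking $k=T$.

\head{Theorem 4.1} For any of the six Painlev\'e equations, if $(Y_Q,k)$ is uniform then $f_1,\ldots,f_d\in\M$. That is, $k$ is independent of $y$ and $w$.

\pf Let $\Delta$ be a disc with centre $z_0$ and radius $3r\leq\frac12$, whose closure lies in $\Delta_0$. Let $y(z)$ be a solution along which $h\not\equiv0$. By (P1) it is meromorphic on $\Delta_0$, and hence so are the $f_i$ evaluated on it. The first two steps give estimates that are independent of this solution.

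\vskip 2mm\noindent{\em Step 1: there are at most $6d$ points of $\Delta$ at which some branch of $k$ is not holomorphic.}
The equation $Q=0$ defines a $d$-sheeted covering of $\Delta$ with finitely many branch points. Let $R$ be a component, with $d'$ sheets. Apart from finitely many points, $R$ lies in an integral curve of $Y_Q$, so Lemma 2.4 applies to it. By part (ii) of that lemma its genus $p$ is at most one. If it has $e\leq d'$ ends and total ramification $\varrho$, the Riemann-Hurwitz formula gives
\begin{equation}
\varrho=d'+e-2+2p\leq2d'.
\end{equation}
By part (iii), $k$ has at most four poles at unramified points of $R$. Summing $2d'+4\leq6d'$ over the components gives the claim. Let $S$ be the set of these points, and put
\begin{equation}
\Pi(z)=\prod_{c\in S}(z-c).
\end{equation}

\noindent{\em Step 2: bounds for $f_i$ and $Df_i$.}
On a disc contained in $\Delta\setminus S$, each branch of $k$ is holomorphic, and so is a nonconstant solution $x$ of (\ref{k}). This solution is injective. Indeed, two distinct points with the same value of $x$ would give, after a small displacement, a bad path. Bieberbach's inequality $|a_2|\leq2$ for univalent functions \cite{Dur83} now gives
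\begin{equation}
|k(z)|=\left|\frac{x_{zz}}{x_z}\right|\leq\frac{4}{{\rm dist}(z,S\cup\partial\Delta)}.
\end{equation}
Since $\Delta$ has diameter at most one, this distance is at least $r|\Pi(z)|$ when $|z-z_0|<2r$. On that disc every branch of $k$ therefore satisfies $|\Pi k|\leq4/r$. It follows that $\Pi^df_i$ is holomorphic there, with a bound depending only on $d$ and $r$. By Cauchy's estimate, the same is true on $|z-z_0|\leq r$ of
\begin{equation}
\Pi^{d+1}Df_i=\Pi\,(\Pi^df_i)_z-d\,\Pi_z\,\Pi^df_i.
\end{equation}

\noindent{\em Step 3: comparison with the scaling limit.}
Suppose that $f=f_i\notin\M$. Then $f$ is transcendental over $\M$. By Corollary 3.1, $f$ and $Df$ form a transcendence basis of $\K$ over $\M$. There is therefore a relation
\begin{equation}\label{rel}
\sum_{j\in J}b_j\,y^j=0,\qquad 0\neq b_j\in\M[f,Df],
\end{equation}
with $J$ finite and nonempty. We apply Lemma 3.2 to $h$ and the $b_j$. We choose $z_0$, and then $r$, so that the coefficients of the $b_j$, as polynomials in $f$ and $Df$, are holomorphic and bounded on $\Delta$. For small $\epsilon$ we have $h\not\equiv0$ along $y_\epsilon$. Let $\Pi_\epsilon$ be the corresponding polynomial. By Step 2 there are $N$ and $C$, independent of $\epsilon$, such that $\Pi_\epsilon^Nb_j$ is holomorphic and
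\begin{equation}\label{bound}
|\Pi_\epsilon^Nb_j|\leq C\qquad\mbox{for }|z-z_0|\leq r.
\end{equation}

Write $\Pi_\epsilon(z_0+\epsilon s)=c_\epsilon p_\epsilon(s)$, where $c_\epsilon>0$ and the largest coefficient of $p_\epsilon$ has modulus one. Since $\Pi_\epsilon$ is monic of degree at most $6d$, we have $c_\epsilon\geq\epsilon^{6d}$. Along a sequence $\epsilon\to0$ the $p_\epsilon$ converge to a nonzero polynomial $p_0$. Writing $b_j^*(s)$ for the limit in (\ref{lim}), we obtain
\begin{equation}
c_\epsilon^{-N}\epsilon^{-\nu(b_j)}\,(\Pi_\epsilon^Nb_j)(z_0+\epsilon s)\to p_0(s)^Nb_j^*(s)
\end{equation}
uniformly near $s=0$. By (\ref{bound}), the coefficient of $s^n$ on the left has modulus at most
\begin{equation}
C\,r^{-n}\,\epsilon^{\,n-\nu(b_j)-6dN},
\end{equation}
which tends to zero when $n>\nu(b_j)+6dN$. Thus $p_0^Nb_j^*$ is a polynomial, and each $b_j^*(s)$ is a nonzero rational function of $s$.

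Finally, let $\mu$ be the least of the numbers $\nu(b_j)-aj$, and let $J_0\subset J$ be the set of indices at which it is attained. Multiplying (\ref{rel}) by $\epsilon^{-\mu}$ and passing to the limit gives
\begin{equation}
\sum_{j\in J_0}b_j^*(s)\,u(s)^j=0.
\end{equation}
So $u$ is an algebraic function, contrary to Lemma 3.2.
\done

Suppose now that $(Y,k)$ is a uniform pair, where $Y$ is the covering defined by a finite extension of $\K$ or of $\C(z,y,w)$, and $k$ belongs to this extension. Let $Q$ be the minimal polynomial of $k$. Outside nowhere dense analytic subsets, the part of $Y$ over $\Delta_0$ is a finite unramified covering of $Y_Q$. Paths lift to it, so $(Y_Q,k)$ is uniform and Theorem 4.1 applies. In the algebraic case the $f_i$ then lie in $\M\cap\C(z,y,w)=\C(z)$.

\head{Corollary 4.2} Let $g$ be algebraic in $y$ and $w$, with coefficients meromorphic in $z\in\Delta_0$. If the third order system (\ref{intro}) is uniform, then $g$ depends on $z$ alone. In a uniform algebraic autonomisation of order three, $g$ is an algebraic function of $z$.

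\pf We have just seen that $k$ is algebraic over $\M$, respectively over $\C(z)$. Since $Dg=-kg$, the elements $g$ and $Dg$ are algebraically dependent over this field. The result follows from Corollary 3.1.
\done

In particular, no choice $g=G(z)y^p$ with $p\neq0$ is uniform. This covers the third order systems to which Sundman transformations are applied in \cite{E07} and in \cite[Section 4]{GIP26}. It also covers their transforms, including those with Airy or Weber-Hermite coefficients.

\head{Lemma 4.3} Let $(Y,k)$ be a uniform algebraic pair of dimension three for a Painlev\'e equation. Then $k$ is an algebraic function of $z$. The inverse $z=\phi(x)$ of a nonconstant solution of (\ref{k}) is meromorphic on a domain $U$, which is the plane or the plane minus a point, and $\phi$ takes no value in $B$.

\pf The first statement was proved above. Let $R$ be the compact Riemann surface of $k(z)$. Remove from it a finite set, containing all points over $B$, to obtain a surface $R^0$ as in Lemma 2.4. By lifting paths as before, we see that the pair defined by $k$ on $R^0\times\C^2$, minus the poles of $F$, is uniform.

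By (P1), any solution can be continued along any null path in $R^0$. A small deformation, keeping the path null, avoids the points where the solution has a pole or meets a pole of $F$. Hence $z$, and also the solution, return to their initial values along the path. In particular Lemma 2.4 applies. As $R$ is compact, $j$ is an isomorphism, and
\begin{equation}\label{phi}
\phi=z\circ j^{-1}\circ{\rm pr}
\end{equation}
is meromorphic on $U$.

Suppose that $\phi$ takes a value $c\in B$ at $x_0$, with multiplicity $m$. The image under $j^{-1}\circ{\rm pr}$ of a small circle about $x_0$ is a null path in $R^0$, along which $z$ makes $m$ circuits about $c$. Every solution returns to itself along this path, contrary to Lemma 3.3.
\done

We can now list the uniform algebraic autonomisations of order three.

\subsection{The first, second and fourth Painlev\'e equations}

\head{Theorem 4.4} An algebraic autonomisation of order three of $P_I$, $P_{II}$ or $P_{IV}$ is uniform if and only if $g$ is an algebraic function of $z$ alone and $z_x=g$ has the general solution $z=\phi(x-x_0)$, where $\phi$ is rational, rational in an exponential $e^{cx}$, or elliptic. For $g$ rational in $z,y,w$ this holds if and only if
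\begin{equation}\label{quad}
g=c_2z^2+c_1z+c_0,
\end{equation}
with constants $c_i$ not all zero.

\pf Suppose that the system is uniform. By Corollary 4.2, $g$ is an algebraic function of $z$. We apply Lemma 4.3 with $x=\int dz/g$. An element of $\Gamma$ with multiplier $\mu$ replaces a branch of $g$ by $g/\mu$. Since $g$ has finitely many branches, the multipliers form a finite group. Thus $U=\C$, and the translations form a subgroup of finite index in $\Gamma$. According as this subgroup has rank $0$, $1$ or $2$, the function (\ref{phi}) is rational, rational in an exponential, or elliptic.

Conversely, every solution of these three equations is meromorphic in the plane, by (P1). Hence $y$ and $w$ are single-valued in $x$ whenever $z$ is.

If $g$ is rational, then $g\in\C(z)$. At a pole of $g\,\partial_z$ on the Riemann sphere, $z(x)$ would have an algebraic branch point. So this vector field is holomorphic on the sphere, which is (\ref{quad}). Conversely, the solutions for (\ref{quad}) are M\"obius functions of $x$ or of an exponential.
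\done

\subsection{The third and fifth Painlev\'e equations}

\head{Theorem 4.5} An algebraic autonomisation of order three of $P_{III}$ or $P_V$ is uniform if and only if $g=cz$ for a constant $c\neq0$.

\pf As in the previous proof, uniformity gives a function $\phi$ that is rational, rational in an exponential, or elliptic. By Lemma 4.3 it has no zeros or poles in the plane. Hence $\phi$ is a constant multiple of some $e^{cx}$, and $g=cz$. Conversely, by (P1) every solution is a meromorphic function of $\log z$.
\done

For $P_V$ the resulting system, with $c=1$ and $v=zw$, is $z_x=z$, $y_x=v$ and
\begin{equation}
v_x=\Big(\frac1{2y}+\frac1{y-1}\Big)v^2+(y-1)^2\Big(\alpha y+\frac\beta y\Big)+\gamma zy+\frac{\delta z^2y(y+1)}{y-1}.
\end{equation}
For $P_{III}$, the variables $v_0=z/y$, $v_1=y$ and $v_2=zw/y$ give the polynomial system
\begin{equation}
v_{0,x}=v_0(1-v_2),\quad v_{1,x}=v_1v_2,\quad v_{2,x}=\alpha v_0v_1^2+\beta v_0+\gamma v_0^2v_1^4+\delta v_0^2.
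\end{equation}
By contrast, the autonomous forms of $P_{III}$ in Sections 3.5 and 5.3 of \cite{GIP26} have $g=1$. For them the fixed branch point $z=0$ becomes a movable one.

\subsection{The sixth Painlev\'e equation}

\head{Theorem 4.6} For no values of its parameters does $P_{VI}$ have a uniform algebraic pair of dimension three. In particular, it has no uniform algebraic autonomisation of order three.

\pf Lemma 4.3 would give a nonconstant meromorphic function $\phi$ on $U$ that omits $0$, $1$ and $\infty$. This contradicts Picard's theorem, applied to $\phi(x)$ if $U=\C$, and to $\phi(x_*+e^t)$ if $U=\C\setminus\{x_*\}$.
\done

\section{Fourth and fifth order autonomous systems for the sixth Painlev\'e equation}

\subsection{Order four}

\head{Theorem 5.1} For all values of the parameters, no algebraic autonomisation of $P_{VI}$ of order at most four is uniform. In particular, none has the Painlev\'e property.

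\pf Order three is covered by Theorem 4.6. In order four, Theorem 2.5 would give a uniform algebraic pair of dimension three, which Theorem 4.6 excludes.
\done

\subsection{Order five}

To show that Theorem 5.1 is sharp we use the modular parametrisation of $P_{VI}$. The idea is known \cite{Man98,Tod94,BK98}, and we only write it out as a polynomial system for arbitrary parameters. Put
\begin{equation}
\alpha=\tfrac12\kappa_\infty^2,\qquad\beta=-\tfrac12\kappa_0^2,\qquad\gamma=\tfrac12\kappa_1^2,\qquad\delta=\tfrac12(1-\theta^2),
\end{equation}
and $\kappa=\frac14\big((\kappa_0+\kappa_1+\theta-1)^2-\kappa_\infty^2\big)$. Then $P_{VI}$ is equivalent \cite{IKSY91} to the system $y_z=\partial H/\partial p$, $p_z=-\partial H/\partial y$, where
\begin{align}
z(z-1)H&=(y-z)L-(\theta-1)y(y-1)p,\\
L&=y(y-1)p^2-\big(\kappa_0(y-1)+\kappa_1y\big)p+\kappa.
\end{align}

\head{Theorem 5.2} Let
\begin{equation}
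\mathcal H=2\big((\omega_2-\omega_3)y-\omega_1+\omega_3\big)L-2(\theta-1)(\omega_2-\omega_3)y(y-1)p.
\end{equation}
The fifth order polynomial system
\begin{equation}\label{five}
y_x=\frac{\partial\mathcal H}{\partial p},\qquad p_x=-\frac{\partial\mathcal H}{\partial y},\qquad \omega_{i,x}=\omega_j\omega_l-\omega_i(\omega_j+\omega_l),
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$, is an autonomisation of $P_{VI}$ with $z=(\omega_1-\omega_3)/(\omega_2-\omega_3)$. Its general solution is single-valued. Hence the least order of a uniform algebraic autonomisation of $P_{VI}$ is five.

\pf The last three equations form the Darboux-Halphen system. They give $(\omega_i-\omega_j)_x=-2\omega_l(\omega_i-\omega_j)$, and so
\begin{equation}\label{zx}
g=z_x=2(\omega_2-\omega_3)\,z(z-1),\qquad \frac{z_{xx}}{z_x}=2(\omega_1-\omega_2-\omega_3).
\end{equation}
Thus $\mathcal H=gH$. With $w=\partial H/\partial p$, which is linear in $p$, we obtain (\ref{intro}), and $z,y,w$ are independent.

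Differentiating (\ref{zx}) once more gives the Schwarzian derivative
\begin{equation}
\{z,x\}=-2(\omega_2-\omega_3)^2(z^2-z+1)=-\frac{z^2-z+1}{2z^2(z-1)^2}\,z_x^2.
\end{equation}
Let $z=\lambda(\tau)$ be the modular covering of $\C\setminus\{0,1\}$ by the upper half-plane. Its inverse satisfies $\{\tau,z\}=(z^2-z+1)/(2z^2(z-1)^2)$. Hence $\{\tau,x\}=0$, and $\tau$ is a M\"obius function of $x$. By (P1), $y$ and $p$ are meromorphic functions of $\tau$ in the half-plane. By (\ref{zx}) and the definition of $z$, the $\omega_i$ are rational in $z$, $z_x$ and $z_{xx}$. So all five variables are single-valued in $x$. The last statement follows from Theorem 5.1.
\done

\head{Remark 5.3} As for the Darboux-Halphen system itself, the general solution of (\ref{five}) has a movable circle or line as a natural boundary.

\section{Conclusions and Discussion}

We have determined all third order algebraic autonomisations of the six Painlev\'e equations that keep the solutions single-valued. In each of them the new time is a function of the old independent variable alone. For rational $g$ they are given by (\ref{quad}) for $P_I$, $P_{II}$ and $P_{IV}$, and by $g=cz$ for $P_{III}$ and $P_V$, while for $P_{VI}$ there are none. The least order of an algebraic autonomisation with the Painlev\'e property is three for $P_I$-$P_V$ and five for $P_{VI}$. This answers, for these systems, the question on the Painlev\'e property raised in \cite{GIP26}. It also shows that no Painlev\'e classification of algebraic autonomous systems of order three or four can contain an autonomisation of $P_{VI}$.

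The lower bound for $P_{VI}$ depends on the system being algebraic. If transcendental coefficients are allowed, one may take $\tau$ itself as a dependent variable, with $\tau_x=1$, and order three is enough.

Several problems remain open. We have not classified the uniform fifth order systems for $P_{VI}$, and (\ref{five}) is not the only one: the equation $\{\tau,x\}=0$ may be replaced by $\{\tau,x\}=\mbox{constant}$. We also do not know whether the bound five persists if $z$ and $y$ are allowed to be finitely many-valued in $x$. Finally, the proof of Theorem 4.1 uses only the Painlev\'e property, irreducibility, and a scaling limit with transcendental solutions. It would be of interest to adapt it to higher order Painlev\'e equations.

\end{document}
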